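\documentclass[11pt]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz-cd}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{setup}[theorem]{Setup}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\add}{\mathsf{add}}
\DeclareMathOperator{\Gen}{\mathsf{Gen}}
\DeclareMathOperator{\mods}{\mathsf{mod}}
\DeclareMathOperator{\proj}{\mathsf{proj}}
\DeclareMathOperator{\rk}{\mathsf{rk}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\coker}{coker}
\newcommand{\J}{\mathsf J}
\newcommand{\T}{\mathcal T}
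\newcommand{\V}{\mathcal V}
\newcommand{\W}{\mathcal W}
\newcommand{\X}{\mathcal X}

\title{Lifting $\tau$-exceptional sequences via projective presentations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Lambda$ be a $\tau$-tilting finite algebra and $I\subseteq\rad\Lambda$ an ideal. Buan, Hanson and Marsh proved that the $\tau$-exceptional sequences over $\Lambda/I$ inject into those over $\Lambda$, compatibly with extension of scalars between the associated $\tau$-perpendicular categories. We give a short proof. The main step shows that minimal projective presentations of indecomposable $\tau$-rigid $\Lambda/I$-modules lift to $\Lambda$. Each $\tau$-perpendicular category over $\Lambda/I$ is then the part of its counterpart over $\Lambda$ annihilated by $I$, and the required functors are the left adjoints of these inclusions. We also find that each lifted term is sent to exactly one copy of the original term, and that the injection exists for every ideal.
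\end{abstract}

\maketitle

\section{Introduction}

Buan and Marsh \cite{bm} extended the theory of exceptional sequences from hereditary algebras to all finite-dimensional algebras. Their $\tau$-exceptional sequences are built from the $\tau$-rigid modules of \cite{air} by means of Jasso's reduction \cite{jasso}.

Fix a finite-dimensional algebra $\Lambda$ with Auslander--Reiten translate $\tau$, and write $\rk\Lambda$ for its number of simple modules. To a \emph{$\tau$-rigid} module $X$, that is, one with $\Hom(X,\tau X)=0$, Jasso attaches the \emph{$\tau$-perpendicular category}
\[
\J(X)=\{M\in\mods\Lambda\mid \Hom(X,M)=0=\Hom(M,\tau X)\}.
\]
This is again equivalent to a module category, so the construction can be repeated. We write $\J_\V(X)$ when it is carried out in a category $\V$ equivalent to a module category, and $\J_{\Lambda/I}(X)$ when $\V=\mods\Lambda/I$. Call $(X_1,\dots,X_t)$ a \emph{$\tau$-exceptional sequence} in $\V$ if $X_t$ is indecomposable and $\tau$-rigid in $\V$ and, when $t>1$, the sequence $(X_1,\dots,X_{t-1})$ is $\tau$-exceptional in $\J_\V(X_t)$.

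Suppose that $\Lambda$ is \emph{$\tau$-tilting finite} \cite{dij}, so that up to isomorphism it has finitely many indecomposable $\tau$-rigid modules. We give a short proof of the two main theorems of Buan, Hanson and Marsh \cite{bhm}.

\begin{theorem}[{\cite[Thm.~1.1]{bhm}}]\label{thm:main1}
Let $\Lambda$ be $\tau$-tilting finite, let $I\subseteq\rad\Lambda$ be an ideal, and let $1\le t\le\rk\Lambda$. There is an injection $\Delta_I$ from the set of $\tau$-exceptional sequences of length $t$ in $\mods\Lambda/I$ to the set of those of length $t$ in $\mods\Lambda$.
\end{theorem}

The second theorem relates a sequence to its image. Put $F=(\Lambda/I)\otimes_\Lambda-$. Given $\Delta_I(C_1,\dots,C_t)=(Z_1,\dots,Z_t)$, set
\[
\V_t=\mods\Lambda,\qquad \W_t=\mods\Lambda/I,\qquad
\V_{i-1}=\J_{\V_i}(Z_i),\qquad \W_{i-1}=\J_{\W_i}(C_i).
\]
We add part (a) and the description of $F_i$ as an adjoint to the original statement, since the proof is organized around them.

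\begin{theorem}[{cf.\ \cite[Thm.~1.2]{bhm}}]\label{thm:main2}
The map $\Delta_I$ can be chosen so that the following hold for every sequence and all $1\le i\le t$.
\begin{itemize}
\item[(a)] $\W_i=\V_i\cap\mods\Lambda/I$.
\item[(b)] The inclusion $\W_i\subseteq\V_i$ has a left adjoint $F_i$, with $F_t=F$. There are a finite-dimensional algebra $\Gamma_i$, an ideal $I_i\subseteq\rad\Gamma_i$ and a square
\[
\begin{tikzcd}
\V_i \arrow[r,"\sim"] \arrow[d,"F_i"'] & \mods\Gamma_i \arrow[d,"(\Gamma_i/I_i)\otimes_{\Gamma_i}-"]\\
\W_i \arrow[r,"\sim"] & \mods(\Gamma_i/I_i)
\end{tikzcd}
\]
that is commutative up to natural isomorphism.
\item[(c)] $F_i(Z_i)$ is a nonzero object of $\add C_i$.
\end{itemize}
\end{theorem}

The proof in \cite{bhm} uses the bijections between wide subcategories, torsion classes and gen-minimal modules, follows Bongartz completions through $F$, and shows that $F_i$ is full and dense on projectives. We replace these steps by one computation, Proposition~\ref{prop:lift}. It shows that $F$ takes the minimal projective presentation of the lift $Z$ of a module $C$ to a sum of copies of that of $C$. A $\tau$-perpendicular category can be read off from the presentation, so (a) and (c) follow at once, and (b) is a formal consequence of (a). The outside results we need are the four standard facts in Theorem~\ref{thm:known}.

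The choice of $Z$ is not new. The torsion class that defines it comes from \cite[Sect.~5]{dirrt}, and its split projective appears as a description of the lift in \cite[Cor.~6.3]{bhm}. Eisele, Janssens and Raedschelders \cite{ejr} compared rigid two-term complexes over $\Lambda$ and $\Lambda/I$ when $I$ is generated by central elements of the radical. Kaipel \cite{kaipel} lifted $\tau$-perpendicular intervals of torsion classes by lattice theory. There are also two shortcuts through deeper results. Theorem~\ref{thm:main1} alone can be deduced from the bijection between $\tau$-exceptional sequences and saturated chains of wide subcategories (\cite{bm2}, see also \cite[Sect.~4]{bah}), by taking extension closures. Lifts of presentations can be obtained from the completeness of the $g$-vector fan \cite{dij}. We use neither.

Section~\ref{sec:background} fixes notation and states the results we quote. Section~\ref{sec:lift} lifts a single module, and Section~\ref{sec:reduction} deduces both theorems. The last two sections are not needed for the proof. They show that $F_i(Z_i)\cong C_i$, identify our map with that of \cite{bhm}, treat arbitrary ideals, and give two examples.

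\section{Background}\label{sec:background}

\subsection{General notions}

Algebras are finite-dimensional over an arbitrary field $k$, and $\mods\Lambda$ is the category of finite-dimensional left $\Lambda$-modules. Subcategories are full and closed under isomorphism, and terms of sequences are taken up to isomorphism. The direct summands of the modules $M^m$, $m\ge0$, form $\add M$, and their quotients form $\Gen M$. A \emph{torsion class} is a subcategory $\T$ closed under quotients and extensions. An object $Z\in\T$ is \emph{split projective} if each epimorphism onto $Z$ from an object of $\T$ has a section.

We write $p_X\colon P_1\to P_0$ for the minimal projective presentation of $X$, viewed as an object of the category of morphisms. Minimality means that the kernel and image lie in $\rad P_1$ and $\rad P_0$, so it passes to direct sums and direct summands. If $d$ is a morphism of projectives and $X$ is a direct summand of $\coker d$, then $p_X$ is a direct summand of $d$. Indeed, the inclusion and projection lift to morphisms $p_X\to d\to p_X$, whose composite is invertible by minimality.

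\subsection{\texorpdfstring{$\tau$}{tau}-tilting}

The proof of the main theorems quotes the following results and no others.

\begin{theorem}\label{thm:known}
Let $X\in\mods\Lambda$.
\begin{itemize}
\item[(a)] \cite[Prop.~2.4]{air} For any module $M$, we have $\Hom(M,\tau X)=0$ if and only if $\Hom(p_X,M)$ is surjective.
\item[(b)] \cite[Prop.~5.8, Thm.~5.10]{as2} The module $X$ is $\tau$-rigid if and only if $\Ext^1(X,\Gen X)=0$. In that case $\Gen X$ is a torsion class.
\item[(c)] \cite[Thm.~1.2, Prop.~2.1]{dij} If $\Lambda$ is $\tau$-tilting finite, then each torsion class equals $\Gen M$ for some module $M$.
\item[(d)] \cite[Thms.~1.1, 3.8]{jasso} If $X$ is indecomposable and $\tau$-rigid, then $\J(X)\simeq\mods\Gamma$ for an algebra $\Gamma$ with $\rk\Gamma=\rk\Lambda-1$. If $\Lambda$ is $\tau$-tilting finite, so is $\Gamma$.
\end{itemize}
\end{theorem}

The kernel of $\Hom(p_X,M)$ is $\Hom(X,M)$, so part (a) gives
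\begin{equation}\label{eq:J}
\J(X)=\{M\in\mods\Lambda\mid \Hom(p_X,M)\text{ is bijective}\}.
\end{equation}
Since $\Hom(P,-)$ is exact for projective $P$, it follows that $\J(X)$ is closed under kernels and cokernels. Part (a) also shows that $\tau$-rigidity and $\J$ are preserved by equivalences of module categories.

\subsection{Factor algebras}

We identify $\mods\Lambda/I$ with the subcategory of $\Lambda$-modules annihilated by $I$. The functor $F$ sends $X$ to $X/IX$. It is left adjoint to the inclusion, hence right exact. Every projective $\Lambda/I$-module is $F(P)$, where $P$ is its projective cover over $\Lambda$. If $P$ is projective, then every morphism $F(P)\to F(X)$ is the image under $F$ of a morphism $P\to X$.

When $I\subseteq\rad\Lambda$, we have $\rk\Lambda/I=\rk\Lambda$. Moreover, by Nakayama's lemma, $F(X)=0$ forces $X=0$, and a morphism $f$ is surjective whenever $F(f)$ is.

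\section{Lifting a single module}\label{sec:lift}

\begin{setup}\label{setup}
Let $\Lambda$ be $\tau$-tilting finite, let $I\subseteq\rad\Lambda$ be an ideal, and let $C$ be an indecomposable $\tau$-rigid $\Lambda/I$-module. Put
\[
\T=\{X\in\mods\Lambda\mid F(X)\in\Gen C\}.
\]
By a \emph{lift} of $C$ we mean an indecomposable split projective object of $\T$.
\end{setup}

Here $\Gen C$ is a torsion class in $\mods\Lambda/I$ by Theorem~\ref{thm:known}(b). As $F$ is right exact, $\T$ is a torsion class in $\mods\Lambda$. The next lemma is a classical argument of Auslander and Smal\o\ \cite{as1}, which we include for completeness.

\begin{lemma}\label{lem:exists}
In Setup~\ref{setup}, a lift of $C$ exists, and every lift is $\tau$-rigid.
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:known}(c), we have $\T=\Gen M$ for some $M$, which we take of least dimension. It is nonzero because $C\in\T$. Write $M=Z\oplus M'$ with $Z$ indecomposable. By minimality $Z\notin\Gen M'$.

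To see that $Z$ is split projective, it suffices to split every epimorphism $M^m\to Z$. This is possible if one of its components $Z\to Z$ is invertible. Otherwise all these components lie in $R=\rad\End(Z)$. Then $Z=RZ+Z'$, where the $\End(Z)$-submodule $Z'$ is the sum of the images of all morphisms $M'\to Z$. Nakayama's lemma gives $Z=Z'\in\Gen M'$, a contradiction.

Now let $Z$ be any lift. An extension of $Z$ by an object of $\Gen Z\subseteq\T$ has its middle term in $\T$, and so it splits. Thus $Z$ is $\tau$-rigid by Theorem~\ref{thm:known}(b).
\end{proof}

We come to the main step. In it, $p_C$ is the minimal presentation over $\Lambda/I$, and $p_Z$ is the one over $\Lambda$.

\begin{proposition}\label{prop:lift}
In Setup~\ref{setup}, let $Z$ be a lift of $C$. Then $F(p_Z)\cong p_C^{\,s}$ for some $s\ge1$. Consequently
\[
F(Z)\cong C^s\qquad\text{and}\qquad \J_{\Lambda/I}(C)=\J(Z)\cap\mods\Lambda/I.
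\]
\end{proposition}

\begin{proof}
Since $Z\in\T$, there is an epimorphism $C^m\to F(Z)$. Choose a morphism $d\colon P_1\to P_0$ of projective $\Lambda$-modules with $F(d)=p_C^{\,m}$. Choose $\pi\colon P_0\to Z$ such that $F(\pi)$ is the composite $F(P_0)\to C^m\to F(Z)$. Then $\pi$ is surjective, because $F(\pi)$ is.

We correct $d$ so that it composes to zero with $\pi$. As $F(\pi d)=0$, the image of $\pi d$ lies in $IZ=\pi(IP_0)$. Since $P_1$ is projective, $\pi d=\pi h$ for some $h\colon P_1\to P_0$ with image in $IP_0$. Then $d'=d-h$ satisfies
\[
F(d')=p_C^{\,m}\qquad\text{and}\qquad \pi d'=0.
\]
Let $Y=\coker d'$. The first equation gives $F(Y)\cong C^m$, so $Y\in\T$. By the second, $\pi$ induces an epimorphism $Y\to Z$, and this splits because $Z$ is split projective.

Hence $p_Z$ is a direct summand of $d'$, and $F(p_Z)$ is a direct summand of $p_C^{\,m}$. So $F(p_Z)$ is a minimal presentation, and its cokernel $F(Z)$ is a nonzero direct summand of $C^m$. By Krull--Schmidt, $F(Z)\cong C^s$ with $s\ge1$, and therefore $F(p_Z)\cong p_C^{\,s}$.

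Finally, for $M\in\mods\Lambda/I$, adjunction identifies the map $\Hom_\Lambda(p_Z,M)$ with $\Hom_{\Lambda/I}(p_C,M)^s$. The last assertion now follows from \eqref{eq:J}.
\end{proof}

\section{Reduction}\label{sec:reduction}

\subsection{The perpendicular categories}

Passing to perpendicular categories reproduces the situation we started from. The reason is the classical fact that a subcategory of a module category closed under submodules, quotients and finite direct sums is the module category of a factor algebra.

\begin{lemma}\label{lem:reduction}
In Setup~\ref{setup}, let $Z$ be a lift of $C$. There are a $\tau$-tilting finite algebra $\Gamma$, an ideal $I'\subseteq\rad\Gamma$ and an equivalence $\J(Z)\to\mods\Gamma$ that restricts to an equivalence $\J_{\Lambda/I}(C)\to\mods\Gamma/I'$.
\end{lemma}

\begin{proof}
Take $\Gamma$ and the equivalence from Theorem~\ref{thm:known}(d). By Proposition~\ref{prop:lift}, the category $\J_{\Lambda/I}(C)$ consists of the objects of $\J(Z)$ annihilated by $I$. Kernels and cokernels in $\J(Z)$ are those of $\mods\Lambda$, so this condition passes to subobjects, quotients and finite direct sums in $\J(Z)$. The corresponding subcategory $\X$ of $\mods\Gamma$ has the same closure properties.

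Let $I'$ be the annihilator of $\X$. As $\Gamma$ is finite-dimensional, $I'$ is the common annihilator of finitely many elements $x_j\in X_j$ with $X_j\in\X$. The map $a\mapsto(ax_j)_j$ embeds $\Gamma/I'$ in $\bigoplus_jX_j$. Thus $\Gamma/I'\in\X$, and so $\X=\mods\Gamma/I'$.

Theorem~\ref{thm:known}(d), applied to $Z$ and to $C$, gives $\rk\Gamma=\rk\Lambda-1=\rk\Gamma/I'$. Hence $I'$ annihilates every simple $\Gamma$-module, that is, $I'\subseteq\rad\Gamma$.
\end{proof}

\subsection{Proof of the main results}

\begin{proof}[Proof of Theorems~\ref{thm:main1} and~\ref{thm:main2}]
Let $(C_1,\dots,C_t)$ be a $\tau$-exceptional sequence in $\mods\Lambda/I$. We choose $Z_t,\dots,Z_1$ in turn, maintaining the following condition.
\begin{itemize}
\item[$(*_i)$] We have $\W_i=\V_i\cap\mods\Lambda/I$. There is an equivalence $E_i\colon\V_i\to\mods\Gamma_i$ restricting to an equivalence $\W_i\to\mods\Gamma_i/I_i$, where $\Gamma_i$ is $\tau$-tilting finite and $I_i\subseteq\rad\Gamma_i$.
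\end{itemize}
For $i=t$, take $\Gamma_t=\Lambda$, $I_t=I$ and the identity functor.

Assume $(*_i)$ for some $i\ge1$. This includes part (a) of Theorem~\ref{thm:main2}. It also gives part (b), since $(\Gamma_i/I_i)\otimes_{\Gamma_i}-$ is left adjoint to the inclusion of $\mods\Gamma_i/I_i$ in $\mods\Gamma_i$. Now $\Gamma_i$, $I_i$ and $E_i(C_i)$ are as in Setup~\ref{setup}. By Lemma~\ref{lem:exists} we may choose $Z_i\in\V_i$ such that $E_i(Z_i)$ is a lift of $E_i(C_i)$, and then $Z_i$ is indecomposable and $\tau$-rigid in $\V_i$. Proposition~\ref{prop:lift} gives part (c), together with
\[
\W_{i-1}=\V_{i-1}\cap\W_i=\V_{i-1}\cap\mods\Lambda/I.
\]
Lemma~\ref{lem:reduction} supplies the rest of $(*_{i-1})$.

The sequence $(Z_1,\dots,Z_t)$ is $\tau$-exceptional by construction, and we define it to be $\Delta_I(C_1,\dots,C_t)$. It determines the categories $\V_i$, hence the $\W_i$ by (a), and hence the adjoints $F_i$ up to isomorphism. By (c), we recover $C_i$ as the only indecomposable direct summand of $F_i(Z_i)$. Therefore $\Delta_I$ is injective.
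\end{proof}

\section{Further properties of the lift}

The \emph{$g$-vector} of a module $X$ with minimal presentation $P_1\to P_0$ is $g^X=[P_0]-[P_1]\in K_0(\proj\Lambda)$. We use two more known facts. The $g$-vector of an indecomposable $\tau$-rigid module belongs to a $\mathbb Z$-basis of $K_0(\proj\Lambda)$ \cite[Thms.~2.10, 5.1]{air}. A $\tau$-rigid module is determined up to isomorphism by its $g$-vector \cite[Thm.~5.5]{air}. For arbitrary fields, see \cite[Sect.~6]{dij}.

These facts settle the multiplicity left open in \cite[Prop.~4.8(b)]{bhm}.

\begin{corollary}\label{cor:unique}
In Setup~\ref{setup}, the lift $Z$ is unique up to isomorphism, and $F(p_Z)\cong p_C$. In particular, $F_i(Z_i)\cong C_i$ in Theorem~\ref{thm:main2}.
\end{corollary}

\begin{proof}
As $I\subseteq\rad\Lambda$, the functor $F$ induces an isomorphism $K_0(\proj\Lambda)\to K_0(\proj\Lambda/I)$. By Proposition~\ref{prop:lift}, it sends $g^Z$ to $s\,g^C$. Since $g^Z$ belongs to a basis, $s=1$. Thus $C$ determines $g^Z$, and hence $Z$.
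\end{proof}

\begin{remark}
It follows that $Z_i$ is the unique indecomposable split projective object of the torsion class $\{X\in\V_i\mid F_i(X)\in\Gen C_i\}$ in $\V_i$, where $\Gen$ is formed in $\W_i$. So $\Delta_I$ does not depend on the choices made.

It is also the map of \cite{bhm}. By \cite[Cor.~6.3]{bhm}, the same rule selects $Z_i$ there. The functor $\J(Z)\to\J_{\Lambda/I}(C)$ of \cite[Prop.~5.6]{bhm} sends $X$ to the largest quotient $N$ of $F(X)$ with $\Hom(C,N)=0$. Every morphism from $X$ to an object of $\J_{\Lambda/I}(C)$ factors uniquely through $N$, so this functor is the left adjoint used above.
\end{remark}

\begin{remark}
Theorems~\ref{thm:main1} and~\ref{thm:main2} hold for every ideal $I$, provided that the assertion $I_i\subseteq\rad\Gamma_i$ is dropped. Three changes to the proof are needed.

First, require a lift to satisfy $F(Z)\ne0$. In Lemma~\ref{lem:exists} we have $C\in\Gen F(M)$, so $M$ has such an indecomposable summand.

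Second, the map $\pi$ in Proposition~\ref{prop:lift} may have a nonzero cokernel $N$. However $F(N)=0$, so the projective cover $P$ of $N$ satisfies $IP=P$. Replace $P_0$ by $P_0\oplus P$, and extend $\pi$ by a morphism $P\to Z$ lifting $P\to N$. This makes $\pi$ surjective and changes neither $F(d)$ nor $F(\pi)$.

Third, omit the rank count in Lemma~\ref{lem:reduction} and the condition on the radical in $(*_i)$.
\end{remark}

\section{Examples}

In both examples, $S_j$ and $P(j)$ are the simple and the indecomposable projective $\Lambda$-module at the vertex $j$.

\subsection{Example 1}

As in \cite[Sect.~8.1]{bhm}, let $\Lambda$ be the path algebra of $1\xrightarrow{\alpha}2\xrightarrow{\beta}3$, and let $I=\langle\beta\alpha\rangle$. The $\Lambda/I$-module $C=F(P(1))$ is projective, and its lift is $P(1)$.

Now let $X$ be $C$ regarded as a $\Lambda$-module. It too is indecomposable and $\tau$-rigid with $F(X)\cong C$. But $p_X\colon P(3)\to P(1)$ is given by $\beta\alpha$, so $F(p_X)$ is the zero map, which is not a minimal presentation. Accordingly $\J(X)\cap\mods\Lambda/I=\add S_2$, whereas $\J_{\Lambda/I}(C)$ contains all modules vanishing at the vertex $1$. This is why one must lift the presentation as well as the module.

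\subsection{Example 2}

Let $\Lambda$ be the Kronecker algebra, with arrows $\alpha,\beta\colon1\to2$, and take $I=\langle\beta\rangle$ and $C=S_1$. A morphism $d$ of projectives with $F(d)\cong p_C^{\,s}$, $s\ge1$, is a monomorphism $P(2)^s\to P(1)^s$. Its cokernel $Y$ has dimension vector $(s,s)$, so the Euler form gives $\dim\Ext^1(Y,Y)=\dim\End(Y)>0$. Hence no $\tau$-rigid module $Z$ satisfies $F(p_Z)\cong p_C^{\,s}$, and presentations need not lift when $\Lambda$ is not $\tau$-tilting finite.

\end{document}
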